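\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title[A short proof of the mod $\ell$ converse theorem]{Bessel functions and a short proof of the mod $\ell$ converse theorem for finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

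\begin{document}

\begin{abstract}
Bakeberg, Gerbelli-Gauthier, Goodson, Iyengar, Moss, and Zhang proved that an irreducible cuspidal representation of $\GL_n(\F_q)$ in characteristic prime to $q$ is determined by its gamma factors against the projective covers of the irreducible generic representations of $\GL_{n-1}(\F_q)$. We give a short proof, which includes the construction of these factors. Their sum is an element of the group algebra of $\GL_{n-1}(\F_q)$ whose coefficients are values of the Bessel function, and these values yield the required isomorphism directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a power $q$ of a prime $p$, an integer $n\geq 2$, an algebraically closed field $k$ of characteristic $0$ or $\ell\neq p$, and a nontrivial character $\psi:\F_q\to k^\times$. Write $G_m=\GL_m(\F_q)$, and let $N_m$ be its upper unitriangular subgroup. Over $\C$, Rankin--Selberg gamma factors distinguish the irreducible cuspidal representations of $G_n$ \cite{ps,roditty,nien}. Bakeberg, Gerbelli-Gauthier, Goodson, Iyengar, Moss, and Zhang \cite{source} found that $k$-valued gamma factors can fail to do so in characteristic $\ell$. As Moss had done for $p$-adic groups \cite{moss-nilpotent}, they repaired this by allowing nilpotents in the coefficients.

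\begin{definition}[\cite{source}]\label{def:gamma}
Let $\pi$ be an irreducible cuspidal $k$-representation of $G_n$, and let $\tau$ be an irreducible generic $k$-representation of $G_{n-1}$. Write $P(\tau)$ for the projective cover of $\tau$ and $R(\tau)=\End_{k[G_{n-1}]}(P(\tau))$. Then $\wt\gamma(\pi\times\tau,\psi)$ is the unique element $\gamma\in R(\tau)^\times$ such that
\begin{equation}\label{eq:FE}
\gamma\sum_{x\in N_{n-1}\backslash G_{n-1}}W\begin{psmallmatrix}x&0\\0&1\end{psmallmatrix}W'(x)
=\sum_{x\in N_{n-1}\backslash G_{n-1}}W\begin{psmallmatrix}0&1\\x&0\end{psmallmatrix}W'(x)
\end{equation}
for all $W$ and $W'$ in the $R(\tau)$-valued Whittaker models $\calw(\pi\otimes_kR(\tau),\psi)$ and $\calw(P(\tau),\psi^{-1})$.
\end{definition}

We will prove that this element exists, and give a short proof of the main result of \cite{source}.

\begin{theorem}[\cite{source}]\label{thm:converse}
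Two irreducible cuspidal $k$-representations $\pi_1,\pi_2$ of $G_n$ are isomorphic provided that
\[
\wt\gamma(\pi_1\times\tau,\psi)=\wt\gamma(\pi_2\times\tau,\psi)
\]
for every irreducible generic $k$-representation $\tau$ of $G_{n-1}$.
\end{theorem}

The first step is to add the gamma factors together. Each ring $R(\tau)$ is realized inside $k[G_{n-1}]$, independently of $\pi$ (see \S\ref{ss:projective}), so the sum makes sense. Let $J_\pi$ be the Bessel function of $\pi$.

\begin{theorem}\label{thm:sum}
The factors of Definition~\ref{def:gamma} exist, and in $k[G_{n-1}]$ we have
\[
\sum_\tau\wt\gamma(\pi\times\tau,\psi)=\frac1{|N_{n-1}|}\sum_{x\in G_{n-1}}J_\pi\begin{psmallmatrix}0&1\\x&0\end{psmallmatrix}\,x,
\]
where $\tau$ runs over the classes of irreducible generic representations of $G_{n-1}$.
\end{theorem}

The second step is to show that the coefficients on the right determine $\pi$. If they agree for $\pi_1$ and $\pi_2$, then the two Whittaker models have the same restriction to one coset of the transposed mirabolic subgroup. Matching the restrictions is the isomorphism we want (Proposition~\ref{prop:bessel}).

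For comparison, the proof in \cite{source} obtains \eqref{eq:FE} from a uniqueness theorem for bilinear forms over general rings, using Bernstein--Zelevinsky filtrations. It then establishes a completeness theorem for $R(\tau)$-valued Whittaker functions. Finally, following Henniart \cite{henniart}, it uses completeness and \eqref{eq:FE} to carry pairs of Whittaker functions to the contragredient representations and back. We need none of these steps. Equation \eqref{eq:FE} enters the converse theorem for just one pair $(W,W')$ for each $\tau$, and completeness is replaced by the fact that a group is a basis of its group algebra. Apart from generalities on finite-dimensional algebras, the only result we quote is the commutativity theorem of Gelfand and Graev, which is already needed to state Definition~\ref{def:gamma}.

Several ideas come from earlier work. Lemmas~\ref{lem:span} and~\ref{lem:bessel} are classical facts about Bessel functions and Kirillov models, due to S.~I.~Gelfand \cite{gelfand} over $\C$; see \cite[\S III.1]{vigneras} and \cite[\S5]{kms} for the modular theory. We include their proofs. Evaluating the functional equation at a Bessel function is standard \cite{ps,roditty,nien}, and is done for $n=2$ in the appendices of \cite{source}. The converse theorems of \cite{nien,soudry-zelingher}, which rest on this evaluation, have different hypotheses from Theorem~\ref{thm:converse}: equal central characters, and twists of every rank up to $n/2$. For $p$-adic groups, Gelfand and Kazhdan \cite{gelfand-kazhdan} encoded all the twists of rank $n-1$ in one operator on the Kirillov model, and universal gamma factors appear in \cite{moss-families,helm-moss}. Theorem~\ref{thm:sum} is an explicit finite counterpart. That a mirabolic subgroup and its transpose generate the whole group is the closing observation in \cite{source}, as it is here; arguments of this kind go back to \cite{gelfand-kazhdan,jpss,henniart}. Our way of reaching that point is modeled on the familiar reconstruction of a cyclic representation from a matrix coefficient.

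\subsection{Future directions}
It is asked in \cite[\S1.1]{source} whether Theorem~\ref{thm:converse} extends to all irreducible generic representations, and whether twists of rank at most $n/2$ suffice. We do not treat these questions, although it may help with the first that cuspidality is used only through Lemma~\ref{lem:span}. Nor do we reprove the functional equation of \cite{source} for general pairs of Whittaker type, which Theorem~\ref{thm:converse} does not require.

\section{Preliminaries}

\subsection{Subgroups of \texorpdfstring{$\GL_n(\F_q)$}{GL(n,q)}}
Embed $G_r$ in the upper left corner of $G_n$, with $G_0=\{1\}$. Let $P_r\subset G_r$ consist of the matrices with last row $(0,\dots,0,1)$. Then $P_r=U_rG_{r-1}$, where $U_r=\left\{\begin{psmallmatrix}I_{r-1}&*\\0&1\end{psmallmatrix}\right\}$. Denote the transposes of $P_n$ and $U_n$ by $\Pbar_n$ and $\Ubar_n$. The groups $P_n$ and $\Pbar_n$ generate $G_n$, since between them they contain all elementary transvections and all matrices $\diag(a,1,\dots,1)$.

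For $u\in N_n$ put $\psi(u)=\psi(\sum_iu_{i,i+1})$. If $g\in G_r$ has last row $a$ and $u=\begin{psmallmatrix}I_r&y\\0&1\end{psmallmatrix}$, then $\psi(gug^{-1})=\psi(ay)$. Hence, for $1\leq r<n$,
\begin{equation}\label{eq:orbits}
\begin{gathered}
\text{$G_r$ is transitive on the nontrivial characters of $U_{r+1}$,}\\
\text{and the stabilizer of $\psi|_{U_{r+1}}$ is $P_r$.}
\end{gathered}
\end{equation}
Finally, let $c=\begin{psmallmatrix}0&1\\I_{n-1}&0\end{psmallmatrix}$. For $x\in G_{n-1}$ and a row vector $z$ we have
\begin{equation}\label{eq:c}
cx=\begin{pmatrix}0&1\\x&0\end{pmatrix},\qquad
c\begin{pmatrix}x&0\\z&1\end{pmatrix}c^{-1}=\begin{pmatrix}1&z\\0&x\end{pmatrix}.
\end{equation}

\subsection{Representations}\label{ss:reps}
All representations are finite-dimensional over $k$. As $p$ is invertible in $k$, averaging identifies the invariants and coinvariants of a $p$-group. Thus a representation is \emph{cuspidal} when no nonzero vector is fixed by the unipotent radical of a proper standard parabolic subgroup. Likewise, the $(N_m,\psi)$-coinvariants of a representation $V$ of $G_m$ are identified with its $\psi$-eigenspace $e_mV$, where
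\[
e_m=\frac1{|N_m|}\sum_{u\in N_m}\psi(u)^{-1}u.
\]
An irreducible $V$ is \emph{generic} if $e_mV\neq0$. Conjugation by $\diag(1,-1,1,\dots)$ shows that $\psi$ and $\psi^{-1}$ give the same notion.

The Gelfand--Graev theorem (\cite{gelfand-graev}, \cite[Theorem 49]{steinberg}) states that \emph{the algebra $e_mk[G_m]e_m$ is commutative} when $k=\C$. The same then holds for our $k$: the elements $e_mge_m$ span the algebra, and they are defined and commute over the subring $\Z[1/p,\zeta_p]$ of $\C$. If $V$ is irreducible and generic, then $e_mV$ is a simple module over this algebra, so $\dim e_mV=1$.

\begin{lemma}\label{lem:span}
If $V$ is a cuspidal representation of $G_n$, then $V=k[G_{n-1}]\,e_nV$.
\end{lemma}

\begin{proof}
Let $V_r$ be the subspace on which $U_{r+1},\dots,U_n$ act by $\psi$, so that $V_n=V$ and $V_1=e_nV$. It suffices to show that $V_{r+1}=k[G_r]V_r$ for $1\leq r<n$.

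By \eqref{eq:orbits}, $V_{r+1}$ is stable under $P_{r+1}=U_{r+1}G_r$. Decompose it into eigenspaces for the abelian $p$-group $U_{r+1}$. The unipotent radical $\left\{\begin{psmallmatrix}I_r&*\\0&I_{n-r}\end{psmallmatrix}\right\}$ is generated by $U_{r+1}$ and by elements of $U_{r+2},\dots,U_n$ on which $\psi$ is trivial. It therefore fixes the eigenspace of the trivial character, which must be zero. By \eqref{eq:orbits}, the other eigenspaces are the $G_r$-translates of the $\psi$-eigenspace $V_r$.
\end{proof}

\subsection{Whittaker models}
Let $R$ be a commutative $k$-algebra and $V$ an $R[G_m]$-module with $e_mV\cong R$. Let $\lambda:V\to R$ be the projection $v\mapsto e_mv$ followed by such an isomorphism. The \emph{Whittaker model} $\calw(V,\psi)$ consists of the functions $g\mapsto\lambda(gv)$, for $v\in V$, with the action $(hW)(g)=W(gh)$.

Now let $(\pi,V)$ be an irreducible cuspidal $k$-representation of $G_n$. It is generic by Lemma~\ref{lem:span}, so $\pi\cong\calw(\pi,\psi)$, and $\calw(\pi\otimes_kR,\psi)$ is the $R$-span of $\calw(\pi,\psi)$. Take $v_0\in e_nV$ with $\lambda(v_0)=1$. The \emph{Bessel function} $J_\pi(g)=\lambda(gv_0)$ satisfies
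\begin{equation}\label{eq:J}
J_\pi(1)=1,\qquad J_\pi(ugu')=\psi(u)\psi(u')J_\pi(g)\quad(u,u'\in N_n).
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $\pi$ be an irreducible cuspidal representation of $G_n$.
\begin{enumerate}
\item[(a)] The translates $hJ_\pi$, for $h\in G_{n-1}$, span $\calw(\pi,\psi)$.
\item[(b)] A function in $\calw(\pi,\psi)$ that vanishes on $cG_{n-1}$ is zero.
\item[(c)] The restriction of $J_\pi$ to $G_{n-1}$ is supported on $N_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:span}.

For (b), let $g^\sharp$ be the reflection of the matrix $g$ in its antidiagonal. This anti-automorphism preserves $N_n$ and $\psi$, and permutes the standard unipotent radicals. So $g\cdot\mu=\mu\circ\pi(g^\sharp)$ makes the dual space $V^*$ a cuspidal representation with $e_nV^*=k\lambda$. Since $G_{n-1}^\sharp=cG_{n-1}c^{-1}$, Lemma~\ref{lem:span} says that the forms $\lambda\circ\pi(cxc^{-1})$, for $x\in G_{n-1}$, span $V^*$. Hence so do the forms $\lambda\circ\pi(cx)$, which proves (b).

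For (c), suppose that $x\in G_r$ with $1\leq r<n$ and $J_\pi(x)\neq0$. For $u\in U_{r+1}$ we have $\psi(u)J_\pi(x)=J_\pi(xu)=\psi(xux^{-1})J_\pi(x)$. So $x\in P_r$ by \eqref{eq:orbits}; that is, $x\in U_rx'$ with $x'\in G_{r-1}$. As $J_\pi(x')\neq0$, induction on $r$ gives $x\in N_r$.
\end{proof}

\section{Functional equation}

Throughout this section we write
\[
A=k[G_{n-1}],\qquad f=\frac1{|N_{n-1}|}\sum_{u\in N_{n-1}}\psi(u)u,\qquad E=fAf.
\]
Thus $f$ is the idempotent attached to $\psi^{-1}$, and $E$ is commutative by \S\ref{ss:reps}.

\subsection{Projective covers}\label{ss:projective}
Recall that if $\eps$ is a primitive idempotent of $A$, there is a unique simple module $\tau$ with $\eps\tau\neq0$. Its projective cover is $A\eps$, whose endomorphisms are the right multiplications by $\eps A\eps$ (see \cite[\S6]{curtis-reiner}).

The identity $f$ of $E$ is the sum of the primitive idempotents $\eps$ of $E$. These are orthogonal, and they remain primitive in $A$ because $\eps A\eps=E\eps$. For a simple module $\tau$, the space $f\tau=\bigoplus_\eps\eps\tau$ has dimension $1$ if $\tau$ is generic and $0$ otherwise. The idempotents are therefore indexed by the irreducible generic $\tau$, with
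\begin{equation}\label{eq:idempotents}
f=\sum_\tau\eps_\tau,\qquad P(\tau)=A\eps_\tau,\qquad R(\tau)=E\eps_\tau.
\end{equation}
In particular $fP(\tau)=R(\tau)$, so $\calw(P(\tau),\psi^{-1})$ consists of the functions $x\mapsto fxb$ with $b\in A\eps_\tau$.

\subsection{The sum of the gamma factors}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
For $W\in\calw(\pi,\psi)$ define two elements of $A$:
\[
Z(W)=\frac1{|N_{n-1}|}\sum_{x\in G_{n-1}}W(x)\,x,\qquad
Z^c(W)=\frac1{|N_{n-1}|}\sum_{x\in G_{n-1}}W(cx)\,x.
\]
By $R(\tau)$-linearity in $W$ and \S\ref{ss:projective}, equation \eqref{eq:FE} is equivalent to
\begin{equation}\label{eq:FE2}
\gamma\cdot fZ(W)b=fZ^c(W)b\qquad\text{for all }W\in\calw(\pi,\psi),\ b\in A\eps_\tau.
\end{equation}
Put $\Gamma=Z^c(J_\pi)$, the right side of the formula to be proved. By \eqref{eq:c} and \eqref{eq:J}, $u\Gamma=\Gamma u=\psi(u)^{-1}\Gamma$ for $u\in N_{n-1}$, so $\Gamma\in E$. By Lemma~\ref{lem:bessel}(c), $Z(J_\pi)=f$. Taking $W=J_\pi$ and $b=\eps_\tau$ in \eqref{eq:FE2} thus forces
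\[
\gamma=\Gamma\eps_\tau,
\]
and by \eqref{eq:idempotents} these elements add up to $\Gamma f=\Gamma$.

It remains to check that $\Gamma\eps_\tau$ satisfies \eqref{eq:FE2} and is a unit. For $a=\sum_ha_hh\in A$ let $W_a=\sum_ha_hh^{-1}J_\pi$. A change of variables gives
\[
Z(W_a)=fa,\qquad Z^c(W_a)=\Gamma a.
\]
Every $W$ has this form by Lemma~\ref{lem:bessel}(a). Since $fab\in E\eps_\tau$, both sides of \eqref{eq:FE2} equal $\Gamma ab$. Finally, if $a\in E$ and $\Gamma a=0$, then $W_a=0$ by Lemma~\ref{lem:bessel}(b), whence $a=Z(W_a)=0$. So $\Gamma$ is a unit of the finite-dimensional algebra $E$, and $\Gamma\eps_\tau\in R(\tau)^\times$.
\end{proof}

\section{Converse theorem}

\subsection{Recovering a representation from its Bessel function}

\begin{proposition}\label{prop:bessel}
Let $\pi_1,\pi_2$ be irreducible cuspidal $k$-representations of $G_n$ whose Bessel functions $J_1,J_2$ agree on $cG_{n-1}$. Then $\pi_1\cong\pi_2$.
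\end{proposition}

\begin{proof}
Let $\res_i$ be the map restricting functions in $\calw(\pi_i,\psi)$ to the coset $c\Pbar_n$. It commutes with right translation by $\Pbar_n$, and it is injective by Lemma~\ref{lem:bessel}(b). By \eqref{eq:c},
\[
c\Pbar_nP_n=c\,\Ubar_nG_{n-1}U_n\subset N_n\,cG_{n-1}\,N_n,
\]
and $J_1=J_2$ on the last set by \eqref{eq:J}. In other words,
\[
\res_1(gJ_1)=\res_2(gJ_2)\qquad\text{for all }g\in P_n.
\]
These translates $gJ_i$ span $\calw(\pi_i,\psi)$ by Lemma~\ref{lem:bessel}(a). So $\res_1$ and $\res_2$ have the same image, and
\[
T=\res_2^{-1}\circ\res_1:\calw(\pi_1,\psi)\longrightarrow\calw(\pi_2,\psi)
\]
is a $\Pbar_n$-equivariant linear bijection. It is also $P_n$-equivariant, because $T(gJ_1)=gJ_2$ for all $g\in P_n$. As $P_n$ and $\Pbar_n$ generate $G_n$, it is an isomorphism of representations of $G_n$.
\end{proof}

\subsection{Proof of the converse theorem}

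\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Sum the hypothesis over $\tau$ and compare the coefficients of each $x\in G_{n-1}$ in Theorem~\ref{thm:sum}. This gives $J_{\pi_1}(cx)=J_{\pi_2}(cx)$, and Proposition~\ref{prop:bessel} applies.
\end{proof}

\appendix

\section{An example for \texorpdfstring{$\GL_2$}{GL(2)}}

This appendix is not used above. Take $n=2$, $q=5$, and $\ell=2$. The only $\tau$ is the trivial character, so Theorem~\ref{thm:sum} is a formula for the single gamma factor, an element of $k[\F_5^\times]$. Its coefficient at $-1\in\F_5^\times$ is $J_\pi(s)$, where $s=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$.

Let $\pi_\nu$ be the cuspidal representation attached to a character $\nu:\F_{25}^\times\to k^\times$. Reducing the complex character table \cite{ps}, we find that its trace at a nonscalar $g$ is $-\sum\nu(t)$, summed over the $t\in\F_{25}$ with trace $\tr g$ and norm $\det g$. Put $\zeta=\psi(1)$ and let $\omega\in\F_{25}^\times$ have order $3$. Since $J_\pi(s)=\tr\pi(se_2)$,
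\[
J_{\pi_\nu}(s)=-\frac15\sum_{t^6=1}\nu(t)\psi(t+t^{-1})
=\zeta^2+\zeta^{-2}+\bigl(\nu(\omega)+\nu(\omega)^{-1}\bigr)(\zeta+\zeta^{-1}).
\]
This is $\zeta^2+\zeta^{-2}\neq1$ when $\nu$ is trivial, and it is $1$ when $\nu$ has order $3$. One coefficient therefore separates these two representations, whose $k$-valued gamma factors coincide \cite[Appendix B]{source}.

\end{document}
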